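\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Noncommutative Einstein Gravity in Four Dimensions\\[2mm] with a Single Real Vierbein}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{center}
{\bf Abstract}
\end{center}
\vskip.5cm
The constrained $U(2,2)$ gauge theory on Moyal space is known to deform conformal and topological gravity. We give polynomial constraints for which the same action deforms Einstein gravity, in unimodular form. They leave one real vierbein and one $U(1)$ field, and preserve the full $GL(2,\mathbb{C})$ star gauge group. No Seiberg-Witten map and no relation between $\theta$ and $-\theta$ is used. The constraints are solved to all orders in $\theta$ for any vierbein, and at every finite $\theta$ for periodic vierbeins close to a constant one. The first order correction to the action is a single term, which couples the $U(1)$ field to the symplectic current of general relativity. We prove that every analytic Einstein metric is, locally and in suitable coordinates, the commutative limit of a solution of all the field equations to all orders in $\theta$.
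\end{titlepage}

A gauge theory of gravity on Moyal space needs a gauge algebra that closes under anticommutators, and the enlarged algebra brings with it a second vierbein. Chamseddine \cite{Ch02} gauged $U(2,2)$ and wrote a metric-free action of the MacDowell-Mansouri type \cite{MM}. He obtained deformations of conformal and Gauss-Bonnet gravity. Einstein gravity was out of reach, because it requires the torsions of both vierbeins to vanish, and with star products these two conditions conflict. Later work, reviewed in \cite{review}, treats the second vierbein in three ways. It can be kept as an independent field \cite{Ch03}, at the price of a second graviton. It can be made to vanish at $\theta=0$ by relating the fields and gauge parameters at $\theta$ to those at $-\theta$ \cite{CZ},\cite{AC}, which does not remove it at any given $\theta\neq0$. Or all fields can be expressed through commutative ones by the Seiberg-Witten map \cite{SW}. This defines the theory as a formal power series, which has been worked out to second order \cite{ACD},\cite{DR}. The recent models of \cite{SZ} are built on a different noncommutative space and break the symmetry with scalar fields.

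Less is known about solutions. Exact ones exist when the deformation is adapted to Killing vectors \cite{Killing}, and second order corrections have been found for special backgrounds \cite{DNR}. The Seiberg-Witten map is widely used to deform black hole metrics, most recently in \cite{QDE}. However, the image of the Schwarzschild solution under this map was found to violate the field equations of \cite{AC} at first order \cite{ADE}. We know of no star product gauge theory of gravity in four dimensions in which a general Einstein metric has been shown to extend to a solution to all orders. Such an extension is not automatic. A fixed $\theta$ breaks coordinate invariance, and the Bianchi identity then gives an obstruction at every order.

In this paper we address both problems. We keep the fields, the action and one torsion constraint of \cite{Ch02}, and replace the other torsion constraint with two new ones. These determine the second vierbein and the dilatation field covariantly, at fixed $\theta$. What remains is one real vierbein and a $U(1)$ field, and we show that the latter cannot be dispensed with. We then compute the action to first order, and prove that all the obstructions just mentioned can be removed locally, for any analytic Einstein metric.

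We begin with the commutative theory, keeping track of the order of factors. Let $\eta_{ab}=\mathrm{diag}(1,-1,-1,-1)$, $\sigma_a=(1,\sigma_i)$, $\bar\sigma_a=(1,-\sigma_i)$ and $\epsilon^{0123}=-\epsilon_{0123}=1$, so that
\begin{equation}
\mathrm{tr}\,\sigma_a\bar\sigma_b=2\eta_{ab},\qquad
\sigma_a\bar\sigma_b\sigma_c=\eta_{ab}\sigma_c-\eta_{ac}\sigma_b+\eta_{bc}\sigma_a-i\epsilon_{abcd}\sigma^d. \label{pauli}
\end{equation}
Wedge signs are omitted, and $(XY)^\dagger=(-1)^{pq}Y^\dagger X^\dagger$ for forms of degrees $p$ and $q$. In a chiral basis, with $\Gamma_5=\mathrm{diag}(1,-1)$, a $U(2,2)$ connection and its curvature are
\[
A=\begin{pmatrix}\Omega&E\\ \kappa H&-\Omega^\dagger\end{pmatrix},\qquad
F=\begin{pmatrix}\mathcal R+\kappa EH&F^+\\ \kappa F^-&-(\mathcal R+\kappa EH)^\dagger\end{pmatrix}.
\]
Here $\kappa\neq0$ is a real constant, the two vierbeins $E$ and $H$ are one-forms with values in Hermitian $2\times2$ matrices, and
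\begin{gather*}
E=e^a\sigma_a,\qquad \Omega=\tfrac14\omega^{ab}\sigma_a\bar\sigma_b+b+ia,\qquad \mathcal R=d\Omega+\Omega\Omega,\\
F^+=dE+\Omega E-E\Omega^\dagger,\qquad F^-=dH-\Omega^\dagger H+H\Omega .
\end{gather*}
The fields $e^a,\omega^{ab},b,a$ are real, and we assume $\det e>0$. The subgroup commuting with $\Gamma_5$, called $U(1,1)\times U(1,1)$ in \cite{Ch02}, is $GL(2,\mathbb C)$. It acts by
\begin{equation}
E\to uEu^\dagger,\qquad H\to (u^\dagger)^{-1}Hu^{-1},\qquad \Omega\to u\Omega u^{-1}+u\,du^{-1}. \label{gauge}
\end{equation}
The action of \cite{Ch02} is
\begin{equation}
I=-\frac{i}{4\kappa}\int \mathrm{Tr}\,(\Gamma_5FF)=\mathrm{Im}\int\mathrm{tr}\left(\mathcal R EH+\frac\kappa2EHEH\right), \label{action}
\end{equation}
where we dropped the total derivative $\mathrm{tr}\,\mathcal R\mathcal R$.

For Einstein gravity $H$ should be proportional to $e^a\bar\sigma_a$. This relation involves a matrix transposition, which is not covariant under star gauge transformations \cite{Ch03}. We therefore characterize it by matrix products alone. Define the Hermitian vector density
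\[
N^\tau=\frac1{6i}\,\epsilon^{\nu\rho\sigma\tau}E_\nu H_\rho E_\sigma ,
\]
and impose
\begin{align}
C_\mu\equiv N^\tau H_\mu E_\tau+E_\tau H_\mu N^\tau+4E_\mu&=0,\label{C1}\\
F^+&=0,\label{C2}\\
EF^-E&=0.\label{C3}
\end{align}
Each left hand side transforms as $X\to uXu^\dagger$. The first two are Hermitian and the third is anti-Hermitian. They give $16+24+4$ real equations, exactly as many as there are components in $H$, $\omega^{ab}$ and $b$. No metric is used. The only extra ingredient is the volume form $d^4x$, which already defines the trace on the Moyal algebra, and the constraints are covariant under linear coordinate changes of unit determinant.

To solve them, use a dilatation to set $\det e=1$, and choose linear coordinates with $e^a_\mu=\delta^a_\mu$ at the point considered. For $H_\mu=\bar\sigma_\mu$, equation (\ref{pauli}) gives $N^\tau=\sigma^\tau$. Since $\sigma^\tau\bar\sigma_\mu\sigma_\tau=-2\sigma_\mu$, the constraint (\ref{C1}) holds. In a general gauge this solution is
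\begin{equation}
H=(\det e)^{-1/2}e^a\bar\sigma_a , \label{branch}
\end{equation}
and it is the branch we shall deform. Consider a variation $\delta H_\mu=h_\mu{}^a\bar\sigma_a$. Any Hermitian change $\delta N^\tau=n^{\tau a}\sigma_a$ contributes
\begin{equation}
\left(4n_{(\mu a)}-2n^c{}_c\,\eta_{\mu a}\right)\sigma^a \label{sym}
\end{equation}
to $C_\mu$, and in the present case $n_{\tau a}=\frac13(h^c{}_c\,\eta_{\tau a}-h_{a\tau})$. Adding the explicit variation of $H_\mu$ we find
\begin{equation}
\delta C_\mu=-\left(4h_{\mu a}+\tfrac43h_{(\mu a)}+\tfrac23h^c{}_c\,\eta_{\mu a}\right)\sigma^a . \label{lin}
\end{equation}
This map has eigenvalues $-4$, $-16/3$ and $-8$ on the antisymmetric, traceless symmetric and trace parts of $h$, so it is invertible.

In the gauge $\det e=1$ the two torsions are
\[
F^+=(de^a+\omega^a{}_ce^c+2be^a)\sigma_a,\qquad F^-=(de^a+\omega^a{}_ce^c-2be^a)\bar\sigma_a .
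\]
If $F^+=0$ then $F^-=-4bH$, and $EF^-E=-24i\,b_\tau N^\tau d^4x$. Thus (\ref{C2}) and (\ref{C3}) say that $b=0$ and that $\omega^{ab}$ is the Levi-Civita connection. The same calculation without $de^a$ shows that the linear part of these $28$ equations for the $28$ components of $(\omega^{ab},b)$ is injective, and so invertible. Both torsions vanish, and the action becomes
\[
I_0=\int\left(-\tfrac12\epsilon_{abcd}R^{ab}e^ce^d+24\kappa\,d^4x\right)=\int d^4x\,\bigl(R(g)+24\kappa\bigr),
\]
with $g_{\mu\nu}=(\det e)^{-1/2}e^a_\mu e_{\nu a}$ and $\det g=-1$. This is Einstein gravity in its Weyl invariant unimodular form \cite{ABGV}. The field equations are $R_{\mu\nu}=\frac14Rg_{\mu\nu}$, that is $R_{\mu\nu}=\Lambda g_{\mu\nu}$ with an arbitrary constant $\Lambda$. Unimodular gravity has been connected with constant $\theta$ before, in a Seiberg-Witten setting \cite{CK}.

We now pass to the noncommutative theory, in which every product in (\ref{gauge})--(\ref{C3}) and in the definitions of $F$ and $N^\tau$ is the star product
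\[
f\ast f'=ff'+\tfrac i2\{f,f'\}+O(\theta^2),\qquad \{f,f'\}=\theta^{\alpha\beta}\partial_\alpha f\,\partial_\beta f' .
\]
On forms the derivatives act on the components. Covariance and Hermiticity of the constraints, and invariance and reality of the action, used only associativity, the Leibniz rule, the rule for $\dagger$ and graded cyclicity of $\int\mathrm{tr}$. All of these survive, so they hold for every star invertible $u$.

\emph{For any $e^a_\mu$ with $\det e>0$ and any $a_\mu$, the constraints have a unique solution in formal power series in $\theta$ with leading term (\ref{branch}). Its coefficients are local and it is gauge covariant.} Indeed, at order $n$ the constraint (\ref{C1}) equates the map (\ref{lin}), applied to the $n$th coefficient of $H$, to a Hermitian expression in lower coefficients. This determines $H$. The constraints (\ref{C2}) and (\ref{C3}) then determine $\omega^{ab}$ and $b$ in the same way, since their linear part at $\theta=0$ is invertible. A gauge transformation takes a solution to a solution on the same branch, so uniqueness gives covariance. The conflict found in \cite{Ch02} does not arise because only four of the $24$ components of $F^-$ are constrained. The other twenty vanish automatically at $\theta=0$, and are free to acquire corrections.

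The construction is not merely formal. Take smooth periodic fields, put $E_\mu=\sigma_\mu+\chi_\mu$, and define $\|f\|_\ell=\sum_k(1+|k|)^\ell|f_k|$ in terms of Fourier coefficients. \emph{There is a $\delta>0$, independent of $\theta$, such that for $\|\chi\|_0<\delta$, any $a_\mu$ and any real $\theta$, the constraints have a unique solution with $\|H-\bar\sigma\|_0$ small. It is smooth in $x$ and $\theta$, and its Taylor series at $\theta=0$ is the formal solution.}

To prove this, note that $f_1\ast\dots\ast f_n$ differs from the ordinary product by the phase $\exp(-\frac i2\sum_{j<l}k_j\theta k_l)$ in Fourier space. The $r$th $\theta$-derivatives of the phase are bounded by $(\sum_j|k_j|)^{2r}$, and $(1+\sum_j|k_j|)^m\le n^m\sum_j(1+|k_j|)^m$. Therefore $\|f\ast f'\|_0\le\|f\|_0\|f'\|_0$ and
\begin{equation}
\|\partial_\theta^r(f_1\ast\dots\ast f_n)\|_\ell\le n^{\ell+2r}\sum_j\|f_j\|_{\ell+2r}\prod_{l\neq j}\|f_l\|_0 , \label{est}
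\end{equation}
uniformly in $\theta$. Write $H=\bar\sigma+h$ and invert the constant map (\ref{lin}). Then (\ref{C1}) becomes $h=P(\chi,h)$, where $P$ is a star polynomial with constant coefficients, consisting of a term linear in $\chi$ and terms of degrees two to five. For small $\|\chi\|_0$ this is a contraction on a small ball of Hermitian $h$, which gives existence and uniqueness. Iteration expresses $h$ as a series of star monomials in the components of $\chi$. It is majorized by the analytic solution of the scalar equation $h=c\chi+c\sum_{j=2}^5(\chi+h)^j$ for some constant $c$. Hence the absolute values of its coefficients of degree $n$ sum to at most $K^n$, with $K$ independent of $\theta$.

The equations for $\omega^{ab}$ and $b$ are linear. Their operator is a constant invertible map plus terms of order $\|\chi\|_0$, so they are solved by a Neumann series. This series obeys the same bound with a larger $K$, and each of its monomials has one factor $\partial\chi$ or $a$, the others being $\chi$. By (\ref{est}), all these series converge with all their $x$ and $\theta$ derivatives when $K\|\chi\|_0<1$. The Taylor series in $\theta$ solves the formal constraints on the branch (\ref{branch}), so it is the formal solution. This completes the proof. No smallness of $\theta$, of $a_\mu$ or of the curvature was needed. The solution extends to the gauge orbits of these fields by (\ref{gauge}).

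Next we compute the action to first order in $\theta$, in the gauge $\det e=1$. Write
\[
H=(e^a+h^a)\bar\sigma_a+O(\theta^2),\qquad m_\alpha^{ab}=e^{\mu a}\partial_\alpha e^b_\mu,\qquad Q_\alpha=\epsilon_{abcd}\,m_\alpha^{ab}e^ce^d .
\]
Both the trace $h^c{}_c$ and the first order part of $\mathrm{tr}(E\ast H\ast E\ast H)$ are of the form $\theta^{\alpha\beta}B(m_\alpha,m_\beta)$, with $B$ a Lorentz invariant bilinear form on $4\times4$ matrices. Such a form is a combination of $m^a{}_am'^b{}_b$, $m^{ab}m'_{ab}$, $m^{ab}m'_{ba}$ and $\epsilon_{abcd}m^{ab}m'^{cd}$, all of which are symmetric. So both quantities vanish.

We also need the antisymmetric part of $h$. By (\ref{sym}) it is unaffected by the correction to $N^\tau$. The star products written out in (\ref{C1}) contribute $\epsilon_{abcd}X^{abc}_\mu\sigma^d$ to $C_\mu$, where the one-form $X^{abc}$ is
\begin{align*}
X^{abc}&=\{e^{\tau a},e^b\}e^c_\tau+\{e^{\tau a},e^c_\tau\}e^b+e^{\tau a}\{e^b,e^c_\tau\}\\
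&=\theta^{\alpha\beta}\left(2m_\beta^{ac}\,\partial_\alpha e^b+\partial_\alpha m_\beta^{ac}\,e^b\right).
\end{align*}
Equation (\ref{lin}) then gives
\begin{equation}
4h_de^d=\epsilon_{abcd}X^{abc}e^d=-\theta^{\alpha\beta}\partial_\alpha Q_\beta . \label{anti}
\end{equation}

The corrections to $\omega^{ab}$ and $b$ change the Lagrangian by a total derivative, because $F^\pm=0$ at $\theta=0$. The first order part of (\ref{action}) is therefore
\[
\mathrm{Im}\int\mathrm{tr}\left(\tfrac i2\{\Omega,\Omega\}EH+\tfrac i2\mathcal R\{E,H\}+\mathcal RE\,h^a\bar\sigma_a\right),
\]
with $\Omega$, $\mathcal R$ and $H$ taken at $\theta=0$. The bracket is symmetric on one-forms. Hence $\{E,H\}$ is a real multiple of the unit matrix, and since $\mathrm{tr}\,\mathcal R=2i\,da$ the second term is real and drops out. For the same reason the $\omega\omega$ and $aa$ parts of $\{\Omega,\Omega\}$ are multiples of the unit matrix, and they drop out because $\mathrm{tr}\,EH=0$. We are left with
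\begin{equation}
\int\left(\tfrac12\epsilon_{abcd}\{a,\omega^{ab}\}e^ce^d-\tfrac12\epsilon_{abcd}R^{ab}e^ch^d+2\,da\,e^ch_c\right). \label{three}
\end{equation}
The middle term is the change of $I_0$ under $e^a\to e^a+\frac12h^a$. By (\ref{anti}) the last term is $\frac12\int da\,\theta^{\alpha\beta}\partial_\alpha Q_\beta$. In the first term we substitute
\[
\partial_\beta\omega^{ab}=e^a_\mu e^{\rho b}\,\partial_\beta\Gamma^\mu_{\nu\rho}\,dx^\nu-Dm_\beta^{ba},
\]
where $D$ is the Lorentz covariant derivative, and use $\Gamma^\nu_{\nu\rho}=0$. This gives
\[
\int\theta^{\alpha\beta}\left(\tfrac12\partial_\alpha a\,dQ_\beta-\partial_\alpha a_\mu\,g^{\nu\rho}\partial_\beta\Gamma^\mu_{\nu\rho}\,d^4x\right).
\]
After integration by parts the terms containing $Q$ cancel. From now on let $g_{\mu\nu}$ be the metric of $e^a+\frac12h^a$, normalized to $\det g=-1$. Since $h^c{}_c=0$, the normalization only matters at second order. The result is
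\begin{equation}
I=\int d^4x\,\bigl(R(g)+24\kappa+a_\mu J^\mu\bigr)+O(\theta^2),\qquad J^\mu=\{g^{\nu\rho},\Gamma^\mu_{\nu\rho}\}. \label{first}
\end{equation}
Up to normalization, $J^\mu$ is the symplectic current of general relativity \cite{LW} evaluated on $\partial_\alpha g$ and $\partial_\beta g$ and contracted with $\theta^{\alpha\beta}$. The form $Q$ is the one that relates the tetrad and metric symplectic potentials \cite{DS}.

We shall need the divergence of $J^\mu$ for an arbitrary metric. Let $\phi=\ln\sqrt{-\det g}$. Then
\[
R_{\nu\rho}+\nabla_\nu\partial_\rho\phi=\partial_\mu\Gamma^\mu_{\nu\rho}-\Gamma^\mu_{\nu\sigma}\Gamma^\sigma_{\mu\rho}.
\]
Expressing $\partial_\mu g^{\nu\rho}$ through the Christoffel symbols, and noting that antisymmetry of the bracket gives $g^{\sigma\rho}\{\Gamma^\nu_{\mu\sigma},\Gamma^\mu_{\nu\rho}\}=0$, we obtain
\[
\{\partial_\mu g^{\nu\rho},\Gamma^\mu_{\nu\rho}\}=-2\Gamma^\sigma_{\mu\rho}\{g^{\nu\rho},\Gamma^\mu_{\nu\sigma}\}=-\{g^{\nu\rho},\Gamma^\mu_{\nu\sigma}\Gamma^\sigma_{\mu\rho}\}.
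\]
It follows that
\begin{equation}
\partial_\mu J^\mu=\{g^{\nu\rho},R_{\nu\rho}\}+\{g^{\nu\rho},\nabla_\nu\partial_\rho\phi\}. \label{div}
\end{equation}
This identity gives an independent check of (\ref{first}). For $u=1+i\lambda$ with $\lambda$ real and infinitesimal, we have $\delta a=-d\lambda$ and $\delta E=-\{\lambda,E\}$ to leading order. The Einstein term changes by $-\int d^4x\,\lambda\{g^{\nu\rho},R_{\nu\rho}\}$ and the new term by $\int d^4x\,\lambda\,\partial_\mu J^\mu$. The two cancel, since $\phi=0$.

The same variation shows that $a_\mu$ cannot be dropped. A star gauge invariant formal deformation of $I_0$ depending on $E$ alone would require $\{g^{\nu\rho},R_{\nu\rho}\}=0$ for all unimodular metrics. Label the coordinates so that $\theta^{10}\neq0$, and take $g^{\mu\nu}=\eta^{\mu\nu}$ except for $g^{23}=x^1+c(x^0)^3$ and $g^{22}=-1-(g^{23})^2$. At the origin the bracket equals $2\theta^{1\beta}\partial_\beta R_{23}$. Its derivative with respect to $c$ is a nonzero multiple of $\theta^{10}$, so it does not vanish identically.

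We turn to the field equations, replacing $\theta$ by $t\theta$ to count orders. Fix the gauge by taking $e^a_\mu$ to be an analytic function of the unimodular metric $\eta_{ab}e^a_\mu e^b_\nu$. This metric differs from the $g_{\mu\nu}$ of (\ref{first}) by an invertible local redefinition, so we may use $g_{\mu\nu}$ and $a_\mu$ as variables. No equation is lost. At $t=0$ every variation of $E$ is uniquely a variation of the metric plus a Lorentz transformation and a dilatation, and by iteration the same is true to all orders. Define the traceless tensor $\mathcal E^{\nu\rho}=\delta I/\delta g_{\nu\rho}$, and $t\mathcal J^\mu=\delta I/\delta a_\mu$. By (\ref{first}),
\begin{equation}
\mathcal E^{\nu\rho}=\left[-R^{\nu\rho}+t\,T^{\nu\rho}(a)\right]_{\rm traceless}+O(t^2),\qquad \mathcal J^\mu=J^\mu+O(t), \label{eom}
\end{equation}
where $T^{\nu\rho}(a)$ is the derivative of $\int d^4x\,a_\mu J^\mu$ with respect to an unconstrained metric. A $U(1)$ transformation, followed by the transformation of order $t$ that restores the gauge, has $\delta g=O(t)$ and $\delta a=-d\lambda+O(t)$. Its Noether identity is
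\begin{equation}
\partial_\mu\mathcal J^\mu=D_1\mathcal E+tD_2\mathcal J, \label{noether}
\end{equation}
where $D_1$ and $D_2$ are power series in $t$ of linear differential operators.

The commutative limit of any formal solution is thus an Einstein metric, written in unimodular coordinates in which $J^\mu=0$. We shall prove the following converse. \emph{Let $\theta\neq0$. Near any point of an analytic Lorentzian Einstein manifold, with any cosmological constant, there are analytic coordinates in which the metric $g_0$ has $\det g_0=-1$ and $J^\mu=0$, and in which the cubic form}
\[
p(k)=\theta^{\alpha\beta}\,\partial_\alpha g_0^{\nu\rho}\,k_\beta k_\nu k_\rho
\]
\emph{is not identically zero at that point. In any such coordinates there are formal series $g=g_0+tg_1+\cdots$ and $a=ta_1+\cdots$, with coefficients analytic on one common neighborhood of the point, that satisfy $\mathcal E=0$ and $\mathcal J=0$ to all orders.}

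We first construct the coordinates. Choose a timelike covector that is not annihilated by $\theta$. After a linear change we may take it to be $dz^0$, with $\theta^{\alpha0}=\delta^\alpha_1$, where $z^\mu$ are normal coordinates with metric determinant $-1$ at the origin. Replacing $z^3$ by $\int_0^{z^3}\sqrt{-\det g}\,dz^3$ makes the determinant $-1$ everywhere, and keeps $\partial g=0$ at the origin. The further change
\[
y^0=z^0e^{z^1},\qquad y^1=z^1,\qquad y^2=z^2e^{-z^1},\qquad y^3=z^3
\]
has unit Jacobian and gives $p(dy^0)=\partial_1g^{00}=2g^{00}\neq0$ at the origin.

Now let $S^\mu(x)$ be analytic with $\partial_\mu S^\mu=0$, and let $s$ be a small parameter. We look for a map $y(x)$ such that the pulled back metric satisfies
\begin{equation}
J^\mu=sS^\mu,\qquad \phi=0. \label{coord}
\end{equation}
The transformation law of the Christoffel symbols gives
\begin{equation}
J^\mu=\frac{\partial x^\mu}{\partial y^\lambda}\,\theta^{\alpha\beta}\partial_\alpha g^{\nu\rho}\,\partial_\beta\partial_\nu\partial_\rho y^\lambda+f^\mu(y,\partial y,\partial^2y), \label{symbol}
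\end{equation}
with $f^\mu$ analytic. On the surface $\Sigma$ defined by $x^0=0$ we prescribe
\[
y^\mu=x^\mu,\qquad \partial_0y^\mu=\delta^\mu_0,\qquad \partial_0^2y^\mu=w(x^1,x^2,x^3)\,\delta^\mu_1 .
\]
On $\Sigma$ the coefficient of $\partial_0^3y^\mu$ in (\ref{symbol}) is $p_0=\partial_1g^{00}$, which is nonzero and independent of $w$. The Cauchy-Kowalevski theorem therefore solves $J^\mu=sS^\mu$ for any analytic $w$. Since $\phi=\ln\det(\partial y/\partial x)$, we have on $\Sigma$
\[
\phi=\partial_0\phi=0,\qquad \partial_0^2\phi=\partial_1w+\partial_0^3y^0,\qquad J^0=p_0\,\partial_0^3y^0+f^0(x,w).
\]
Choose $w$ to solve the ordinary differential equation
\[
p_0\,\partial_1w=f^0(x,w)-sS^0,\qquad w|_{x^1=0}=0 .
\]
Then $\partial_0^2\phi$ also vanishes on $\Sigma$. For an Einstein metric $\{g^{\nu\rho},R_{\nu\rho}\}=\Lambda\{g^{\nu\rho},g_{\nu\rho}\}=0$, so (\ref{div}) becomes $\{g^{\nu\rho},\nabla_\nu\partial_\rho\phi\}=0$. This is a linear homogeneous third order equation for $\phi$, in which $\partial_0^3\phi$ has the nonzero coefficient $\partial_1g^{00}$. Its Cauchy data vanish, so $\phi=0$ and (\ref{coord}) is solved.

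Taking $s=0$ gives the required coordinates. Taking $s\neq0$ shows that $J^\mu$ does not vanish on all Einstein metrics, so the first order term in (\ref{first}) cannot be removed by a local field redefinition.

Fix any coordinates as in the statement. As $p$ is a nonzero polynomial, it is nonzero on some timelike covector. After a linear change we may again assume that $dx^0$ is timelike, $\theta^{\alpha0}=\delta^\alpha_1$ and $p_0\neq0$. We need to solve three linear problems on the background $g_0$. Let $L\xi$ be the variation of $J^\mu$ under $\delta g=\pounds_\xi g_0$. By (\ref{symbol}), $L$ is a third order operator whose principal symbol is $p(k)$ times the unit matrix.

The first problem is
\begin{equation}
\nabla_\nu T^\nu{}_\mu(\alpha)=V_\mu \label{P1}
\end{equation}
for a one-form $\alpha$, with $V$ given. Inserting $\delta g=\pounds_\xi g_0$ in the definition of $T$ shows that $-2\nabla_\nu T^\nu{}_\mu(\alpha)=(L^*\alpha)_\mu$, where $L^*$ is the formal adjoint. Its principal symbol is $-p(k)$ times the unit matrix, so (\ref{P1}) can be solved with zero data on $\Sigma$ for every analytic $V$.

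The second problem is the linearized Einstein equation with a conserved symmetric source,
\begin{equation}
\delta\left(R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}\right)[\gamma]=W_{\mu\nu},\qquad g_0^{\mu\nu}\gamma_{\mu\nu}=0. \label{P2}
\end{equation}
Its local solvability is standard, and we recall the argument. Ignore the trace condition at first, and leave the lapse and shift of the slices of constant $x^0$ unperturbed. The tangential components of (\ref{P2}) are then Cauchy-Kowalevski evolution equations for the perturbed spatial metric $\delta q_{ij}$ and momentum $\delta\pi^{ij}$. The four normal components are constraints. On $\Sigma$ take $\delta q_{ij}=\psi q_{ij}$, and let only the components $\delta\pi^{1j}=\delta\pi^{j1}$ be nonzero. The constraints can be solved for $\partial_1^2\psi$ and $\partial_1\delta\pi^{1j}$, because $q^{11}\neq0$, and they form a Cauchy-Kowalevski system in $x^1$. Solve it and evolve. By the Bianchi identity and the conservation of $W$, the constraints obey a homogeneous first order system in $x^0$, so they continue to hold. Finally add $\pounds_\zeta g_0$ to $\gamma$, with $\zeta=\zeta^0\partial_0$ and $2\partial_0\zeta^0=-g_0^{\mu\nu}\gamma_{\mu\nu}$. This removes the trace and does not affect the equation.

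The third problem is
\begin{equation}
(L\xi)^\mu=S^\mu,\qquad \partial_\mu\xi^\mu=0, \label{P3}
\end{equation}
for a given $S$ with $\partial_\mu S^\mu=0$. Repeat the construction of (\ref{coord}) starting from $g_0$. At $s=0$ its solution is $y=x$, and $\xi=\partial_sy|_{s=0}$ solves (\ref{P3}). Thus $\xi$ is obtained from a linear ordinary differential equation in $x^1$, followed by a linear Cauchy problem in $x^0$.

All three problems can be solved on a domain that does not depend on the sources. For this we use the linear Cauchy-Kowalevski theorem in the following form \cite{Walter}. Consider $\partial_0v=M^i\partial_iv+Mv+f$, with bounded holomorphic coefficients and holomorphic data on a bounded complex domain $U$. There is a $c>0$, depending only on $U$ and the bounds on $M^i$ and $M$, such that $v$ is holomorphic on the cone $\{x'\in U,\ |x^0|<c\,\mathrm{dist}(x',\partial U)\}$ whenever $f$ is. (Growth conditions on $f$ and the data are removed by exhausting $U$.) Each system above becomes one of this form, in $x^1$ or in $x^0$, when derivatives are introduced as new unknowns. There are finitely many systems, and their coefficients depend only on $g_0$ and $\theta$. Take a small polydisc in $(x^2,x^3)$, a cone over it in the direction $x^1$, and a cone $\mathcal U$ over the latter in the direction $x^0$. Then sources holomorphic on $\mathcal U$ give solutions holomorphic on $\mathcal U$.

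We can now solve (\ref{eom}) by induction. For $g=g_0$ and $a=0$, both $\mathcal E$ and $\mathcal J$ are $O(t)$. Suppose that for some $n\geq1$ we have fields with coefficients holomorphic on $\mathcal U$ such that
\[
\mathcal E=t^n\mathcal E_n+O(t^{n+1}),\qquad \mathcal J=O(t^n).
\]
By locality $\mathcal E_n$ is holomorphic on $\mathcal U$. Use (\ref{P1}) to find $\alpha$ such that $W=\mathcal E_n+T(\alpha)$ is conserved, and solve (\ref{P2}) for $\gamma$. Make the replacements
\[
a\to a+t^{n-1}\alpha,\qquad g\to g+t^n\gamma ,
\]
and rescale $g$ to determinant $-1$, which affects only higher orders. By (\ref{eom}), $\mathcal E_n$ changes by the traceless part of $T(\alpha)-W=-\mathcal E_n$. Hence $\mathcal E=O(t^{n+1})$, while still $\mathcal J=t^n\mathcal J_n+O(t^{n+1})$ for some $\mathcal J_n$. The identity (\ref{noether}) now gives $\partial_\mu\mathcal J_n^\mu=0$. Solve (\ref{P3}) with $S=-\mathcal J_n$, replace $g$ by $g+t^n\pounds_\xi g_0$, and rescale again. This cancels $\mathcal J_n$. It leaves $\mathcal E$ unchanged at order $t^n$, because $\pounds_\xi g_0$ solves the linearized Einstein equations. Both equations now hold through order $t^n$, which completes the induction. For $n=1$ we have $\mathcal E_1=0$ by (\ref{eom}), so we may take $\alpha=0$ and obtain $a=O(t)$. Real data give real solutions at each step, and the statement is proved.

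In summary, the $U(2,2)$ action of \cite{Ch02} deforms Einstein gravity once its second torsion constraint is replaced by (\ref{C1}) and (\ref{C3}). The theory has one real vierbein and the full star gauge group at fixed $\theta$. Every analytic Einstein metric extends locally to a solution to all orders, and no Killing vector is required. The $U(1)$ field is essential here, since its value absorbs the Bianchi obstruction and its field equation selects the coordinates in which $\theta$ is constant. Preferred coordinates of another kind were proposed in \cite{DNR}.

Several questions remain. Our finite $\theta$ result concerns the constraints and the action near a constant vierbein. The solutions of the field equations are local formal series, and we have not shown that they converge. We have also not carried out a Hamiltonian analysis. Since $a_\mu$ and the choice of coordinates obey differential equations, we do not claim that the graviton is the only propagating mode when $\theta\neq0$. It would be interesting to settle this, to find global solutions of $J^\mu=0$ on black hole spacetimes for general $\theta$, and to look for analogous constraints for the supergroup $U(2,2|1)$.

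\section{Acknowledgments}

The action (\ref{action}) and the constraint (\ref{C2}) are due to Chamseddine \cite{Ch02}. The propagation of the condition $\phi=0$ is modeled on Choquet-Bruhat's treatment of harmonic coordinates \cite{CB}.

\begin{thebibliography}{99}
\bibitem{Ch02} A. H. Chamseddine, \emph{An invariant action for noncommutative gravity in four dimensions}, hep-th/0202137.
\bibitem{MM} S. W. MacDowell and F. Mansouri, Phys. Rev. Lett. 38 (1977) 739.
\bibitem{review} P. Aschieri and L. Castellani, \emph{Noncommutative gauge and gravity theories and geometric Seiberg-Witten map}, arXiv:2209.03774.
\bibitem{Ch03} A. H. Chamseddine, \emph{$SL(2,\mathbb C)$ gravity with complex vierbein and its noncommutative extension}, hep-th/0309166.
\bibitem{CZ} M. A. Cardella and D. Zanon, Class. Quant. Grav. 20 (2003) L95, hep-th/0212071.
\bibitem{AC} P. Aschieri and L. Castellani, JHEP 06 (2009) 086.
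\bibitem{SW} N. Seiberg and E. Witten, JHEP 09 (1999) 032, hep-th/9908142.
\bibitem{ACD} P. Aschieri, L. Castellani and M. Dimitrijevi\'c, Phys. Rev. D87 (2013) 024017, arXiv:1207.4346.
\bibitem{DR} M. Dimitrijevi\'c and V. Radovanovi\'c, Phys. Rev. D89 (2014) 125021, arXiv:1404.4213.
\bibitem{SZ} S. Stefas and G. Zoupanos, arXiv:2608.23220 and arXiv:2608.24165.
\bibitem{Killing} P. Schupp and S. Solodukhin, arXiv:0906.2724; T. Ohl and A. Schenkel, JHEP 10 (2009) 052; P. Aschieri and L. Castellani, J. Geom. Phys. 60 (2010) 375.
\bibitem{DNR} M. Dimitrijevi\'c \'Ciri\'c, B. Nikoli\'c and V. Radovanovi\'c, \emph{Noncommutative gravity and the relevance of the $\theta$-constant deformation}, arXiv:1609.06469.
\bibitem{QDE} W. Qiu, E. Di Grezia and G. Esposito, \emph{Non-commutative effects in gravitational background induced by the Seiberg-Witten map}, arXiv:2612.05931.
\bibitem{ADE} P. Aschieri, E. Di Grezia and G. Esposito, \emph{Non-commutative Einstein equations and Seiberg-Witten map}, arXiv:1103.3348.
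\bibitem{ABGV} E. \'Alvarez, D. Blas, J. Garriga and E. Verdaguer, Nucl. Phys. B756 (2006) 148.
\bibitem{CK} X. Calmet and A. Kobakhidze, \emph{Noncommutative general relativity}, hep-th/0506157.
\bibitem{LW} J. Lee and R. M. Wald, J. Math. Phys. 31 (1990) 725.
\bibitem{DS} E. De Paoli and S. Speziale, \emph{A gauge-invariant symplectic potential for tetrad general relativity}, arXiv:1804.09685.
\bibitem{Walter} W. Walter, \emph{An elementary proof of the Cauchy-Kowalevsky theorem}, Amer. Math. Monthly 92 (1985) 115.
\bibitem{CB} Y. Four\`es-Bruhat, Acta Math. 88 (1952) 141.
\end{thebibliography}

\end{document}
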